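\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\MM}{{\mathsf M}}
\newcommand{\dd}{{\mathsf d}}
\renewcommand{\d}{{\rm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\esp}{{\mathbb E}}
\newcommand{\proba}{{\mathbb P}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\cov}{{\rm Cov}}
\newcommand{\GH}{\Gamma^{(H)}}

\title{A short construction of a family of log-correlated Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang associated a log-correlated kernel with every measure definite metric and every Hurst index $H\in(0,1/2]$. He showed that it is an integral of positive definite kernels and the covariance of a generalized Gaussian process. A short proof of this theorem is given. The ratio under the logarithm is factored so that the Hurst index separates from the metric, and the kernel becomes the sum of two logarithmic series in explicit inner products. Poisson processes, stable subordinators and Schoenberg's theorem on powers of a metric are not needed.
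\end{abstract}

\maketitle

\section{Overview}

A log-correlated Gaussian process has a covariance kernel that diverges on the diagonal like $\log(1/\dd(x,y))$, so it can only be evaluated at test functions. The usual way to build one, going back to Kahane's work on multiplicative chaos \cite{kahane}, is to write the kernel as a sum of finite, nonnegative, positive definite kernels. Wang \cite{wang} found such a decomposition for a family of kernels on metric spaces, which includes the limits as $K\downarrow0$ of rescaled bi-fractional Brownian motions with parameters $(H,K)$.

The purpose of this note is to give a simpler proof of that result \cite[Theorem 1.3]{wang}. The earlier arguments all have to show, in some form, that the fractional power $\dd^{2H}$ is of negative type. We shall see that this step can be left out, because the logarithm turns the exponent $2H$ into a constant factor.

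\subsection{From a factorization to a series of covariances}
Throughout, $(\MM,\dd)$ is a metric space and $\beta=2H\in(0,1]$. The hypothesis is the one in \cite{wang}, namely that $\dd$ is a measure definite kernel \cite{RS}.

\begin{assumption}\label{assump}
There are sets $A_x$, $x\in\MM$, of finite measure in some measure space $(E,\mathcal E,\mu)$, such that $\dd(x,y)=\mu(A_x\Delta A_y)$ for all $x,y\in\MM$.
\end{assumption}

Put $a_x=\mu(A_x)$. The kernel in question is
\[
\GH(x,y)=\log\frac{a_x^\beta+a_y^\beta}{\dd^\beta(x,y)}.
\]
We compare both the numerator and the denominator with $(a_x+a_y)^\beta$. That is, we set
\[
U(x,y)=1-\frac{\dd(x,y)}{a_x+a_y},\qquad
V(x,y)=1-\frac{(a_x+a_y)^\beta}{a_x^\beta+a_y^\beta},
\]
so that
\begin{equation}\label{eq:factor}
e^{-\GH}=(1-U)^\beta(1-V).
\end{equation}
The Hurst index does not appear in $U$, and the distance from $x$ to $y$ does not appear in $V$. At most one point $o$ has $a_o=0$. If there is one, the fractions above read $0/0$ at $(o,o)$, and we give $\GH$, $U$ and $V$ the value $0$ there. This agrees with the integral formula for $\GH$ in \cite{wang}.

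Given a Radon measure $\lambda$ on $\MM$, we take as test functions
\[
\calF=\Big\{f\in L^1(\lambda):\iint|f(x)f(y)|\,\GH(x,y)\,\lambda(\d x)\lambda(\d y)<\infty\Big\}.
\]
This class contains the test functions of \cite{wang}; see Lemma \ref{lem:test}. Here is Wang's theorem, with a new choice of the kernels $\GH_r$.

\begin{theorem}\label{thm}
Let Assumption \ref{assump} hold and let $H\in(0,1/2]$.
\begin{enumerate}
\item[(i)] The kernels $K_n=(\beta U^n+V^n)/n$, $n\ge1$, with powers taken pointwise, are bounded, nonnegative and positive definite. With $\GH_r=K_{\lceil r\rceil}$,
\begin{equation}\label{eq:series}
\GH(x,y)=\sum_{n=1}^\infty K_n(x,y)=\int_0^\infty\GH_r(x,y)\,\d r,\qquad x,y\in\MM.
\end{equation}
\item[(ii)] The class $\calF$ is a vector space, and there is a centered Gaussian process $\{G^H(f)\}_{f\in\calF}$, linear in $f$, such that
\begin{equation}\label{eq:cov}
\cov\big(G^H(f),G^H(g)\big)=\iint f(x)g(y)\,\GH(x,y)\,\lambda(\d x)\lambda(\d y).
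\end{equation}
\end{enumerate}
\end{theorem}

\begin{example}
On the sphere with its geodesic distance, let $A_x$ be the hemisphere centered at $x$, and let $\mu$ be uniform with total mass $\pi$. Then $U=1-\dd/\pi$, while $V=1-2^{\beta-1}$ is constant. So \eqref{eq:factor} says that $\GH=\beta\log(\pi/\dd)+(1-\beta)\log2$.
\end{example}

{\bf Plan of the paper.} Section \ref{sec:proof} contains the whole proof of Theorem \ref{thm}. In Section \ref{sec:rep} we compare the classes of test functions and read off a stochastic-integral representation. Appendix \ref{sec:odd}, on which nothing else depends, gives a short verification of Wang's own representation and its stable extension \cite[Theorem 4.2]{wang}. The limit theorems of \cite{wang} are not treated here.

\subsection{Earlier results in the literature}
The following remarks describe what is saved and what is borrowed.

\begin{remark}
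The proof in \cite{wang} builds on \cite{FW}. It takes a Poisson point process on $E$ whose intensity is $\mu$ times a positive $\beta$-stable variable, computes the covariance of the parities of the numbers of points in $A_x$ and $A_y$, and concludes with Frullani's integral.

The shortest earlier route that we know of is to adapt the argument of Houdr\'e and Villa for bi-fractional Brownian motion \cite{HV}. See \cite[Proposition 2.1]{LV} and \cite[Theorem 5.1]{AL} for general forms, and \cite{ma} for metric spaces. That route has two rounds. The first is Schoenberg's theorem on powers of kernels of negative type \cite{schoenberg}, which gives the positive definiteness of
\[
B(x,y)=\big[a_x^\beta+a_y^\beta-(a_x+a_y)^\beta\big]+\big[(a_x+a_y)^\beta-\dd^\beta(x,y)\big].
\]
Here the first bracket is visibly an inner product. The second needs an exponential series, Schur products and an integration; see \cite[Section 4]{AL}. The second round expands $e^{rB}$, takes Schur products again, and integrates against $\d r/r$. Our proof keeps the easy first bracket and never meets the second. The two rounds are replaced by the series for $-\log(1-t)$.
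\end{remark}

\begin{remark}
The individual ingredients are classical. The first bracket above, with the integral formula that we use for it, is the covariance of the process of Lei and Nualart \cite{LN}. The kernel $U$ is the Dice--S{\o}rensen similarity coefficient, which is known to be positive definite \cite{GL}. Positivity properties of kernels built from power means are studied in \cite{BK}. Splitting a bi-fractional covariance at an intermediate term is done on the half-line by Talarczyk \cite{talarczyk}, and for the logarithmic limit by Lifshits and Volkova \cite[Section 6.1]{LV}. Both split at $\max(s,t)$ and rely on the order of the half-line. We have not seen the splitting at $a_x+a_y$ in \eqref{eq:factor} used for this theorem before.
\end{remark}

\section{A proof by the logarithmic series}\label{sec:proof}

A kernel of the form $\int\phi_x\phi_y\,\d\nu$, with $\phi_x\in L^2(\nu)$, is positive definite. The only other fact about kernels that we use is Schur's theorem: a pointwise product of positive definite kernels is positive definite.

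\begin{proof}[Proof of Theorem \ref{thm}(i)]
For $\beta<1$, a change of variables gives $t^\beta=c_\beta\int_0^\infty(1-e^{-st})s^{-1-\beta}\d s$ for all $t\ge0$, with a constant $c_\beta>0$. For $\beta=1$ we have $V=0$, and we put $c_1=0$. Set
\[
u_x(q,z)=e^{-qa_x}\ind_{A_x}(z),\qquad v_x(q,s)=e^{-qa_x^\beta}(1-e^{-sa_x}).
\]
Since $1/p=\int_0^\infty e^{-qp}\d q$ for $p>0$, and $(1-e^{-sa})+(1-e^{-sb})-(1-e^{-s(a+b)})=(1-e^{-sa})(1-e^{-sb})$, we have
\begin{align}
U(x,y)&=\frac{2\mu(A_x\cap A_y)}{a_x+a_y}=2\int_0^\infty\!\!\int_E u_xu_y\,\d\mu\,\d q,\label{eq:U}\\
V(x,y)&=\frac{a_x^\beta+a_y^\beta-(a_x+a_y)^\beta}{a_x^\beta+a_y^\beta}=c_\beta\int_0^\infty\!\!\int_0^\infty v_xv_y\,\frac{\d s}{s^{1+\beta}}\,\d q.\label{eq:V}
\end{align}
The integrals also give the agreed value $0$ at $(o,o)$. Hence $U$ and $V$ are nonnegative and positive definite, and so is $K_n$. By their definition $U,V\le1$, so $K_n$ is bounded. Finally, \eqref{eq:factor} gives
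\[
\GH=-\beta\log(1-U)-\log(1-V)=\sum_{n=1}^\infty\frac{\beta U^n+V^n}n,
\]
both sides being infinite where $U=1$.
\end{proof}

The passage from the series to the process is the standard one.

\begin{proof}[Proof of Theorem \ref{thm}(ii)]
Let $X_n$, $n\ge1$, be independent centered Gaussian processes on $\MM$ with covariances $K_n$. Since $|a_x-a_y|\le\dd(x,y)$, the map $x\mapsto X_n(x)\in L^2(\proba)$ is bounded, and continuous except possibly at $o$. Each $f\in L^1(\lambda)$ vanishes almost everywhere off a $\sigma$-compact set, because $\lambda$ is Radon. So $X_n(f)=\int fX_n\,\d\lambda$ exists as a Bochner integral in $L^2(\proba)$. It lies in the Gaussian space spanned by $X_n$, and
\[
\esp\big(X_n(f)X_n(g)\big)=\iint f(x)g(y)K_n(x,y)\,\lambda(\d x)\lambda(\d y).
\]
For $f\in\calF$ the variances are summable by \eqref{eq:series}, so $G^H(f)=\sum_nX_n(f)$ converges in $L^2(\proba)$. Monotone convergence gives \eqref{eq:cov} for $|f|$ and $|g|$, whenever $f,g\in\calF$. In particular the right-hand side is then finite. It follows that $\calF$ is a vector space, and \eqref{eq:cov} for $f$ and $g$ follows by dominated convergence. Linearity is inherited from the $X_n$.
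\end{proof}

\begin{remark}
Kahane calls a kernel $\sigma$-positive if it is a countable sum of continuous, nonnegative, positive definite kernels. The $K_n$ are continuous except possibly at $(o,o)$. To deal with that point, cut the $q$-integrals in \eqref{eq:U} and \eqref{eq:V} at the integers. This writes $U$ and $V$ as sums of nonnegative positive definite kernels that are continuous everywhere. Multiplying out the powers in \eqref{eq:series} shows that $\GH$ is $\sigma$-positive on all of $\MM$.
\end{remark}

\begin{remark}
Suppose only that $\dd$ is of negative type, and put $a_x=\dd(o,x)$ for a fixed point $o$. The numerator $a_x+a_y-\dd(x,y)$ of $U$ is still positive definite, and it is nonnegative by the triangle inequality. Nothing else about the sets $A_x$ was needed. So the same proof also covers \cite[Proposition 1.1]{wang}.
\end{remark}

\section{Test functions and a stochastic-integral representation}\label{sec:rep}

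For $\delta,\delta'>0$, the class $\calF_{\delta,\delta',\beta}$ of \cite{wang} consists of the bounded measurable functions $f$ such that, for some constant $C$ and all $r>0$,
\begin{equation}\label{eq:class}
\int(1+a_x^\delta)|f(x)|\,\lambda(\d x)<\infty,\qquad
\iint e^{-r\dd^\beta(x,y)}|f(x)f(y)|\,\lambda(\d x)\lambda(\d y)\le Cr^{-\delta'}.
\end{equation}

\begin{lemma}\label{lem:test}
We have $\calF_{\delta,\delta',\beta}\subset\calF$.
\end{lemma}

\begin{proof}
For $0\le t<1$, restricting to $r\le1/t$ shows that $\log(1/t)\le e\int_1^\infty e^{-rt}\d r/r$. For $t\ge1$ this inequality is trivial. Hence
\[
\GH(x,y)\le\log(1+a_x^\beta)+\log(1+a_y^\beta)+e\int_1^\infty e^{-r\dd^\beta(x,y)}\frac{\d r}r.
\]
By \eqref{eq:class}, each term is integrable against $|f(x)f(y)|\lambda(\d x)\lambda(\d y)$.
\end{proof}

The proof of Theorem \ref{thm} also supplies a representation of $G^H$. Let $\nu=2\,\d q\,\d\mu$ and $\nu'=c_\beta s^{-1-\beta}\d q\,\d s$. Let $W_n,W_n'$, $n\ge1$, be independent Gaussian white noises with variance measures $\nu^{\otimes n}$ and $\nu'^{\otimes n}$. (If $\mu$ is not $\sigma$-finite, read $W_n$ as an isonormal process over $L^2(\nu)^{\otimes n}$.)

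\begin{proposition}\label{prop:rep}
For $f\in\calF$, one may take
\[
G^H(f)=\sum_{n=1}^\infty\sqrt{\frac\beta n}\int\Big(\int f(x)u_x^{\otimes n}\lambda(\d x)\Big)\d W_n
+\sum_{n=1}^\infty\frac1{\sqrt n}\int\Big(\int f(x)v_x^{\otimes n}\lambda(\d x)\Big)\d W_n',
\]
where the inner integrals are Bochner integrals in $L^2$.
\end{proposition}

\begin{proof}
By \eqref{eq:U} and \eqref{eq:V}, the process
\[
X_n(x)=\sqrt{\beta/n}\int u_x^{\otimes n}\,\d W_n+\sqrt{1/n}\int v_x^{\otimes n}\,\d W_n'
\]
has covariance $K_n$. Integration against a white noise is a linear isometry, so it commutes with Bochner integrals.
\end{proof}

\begin{remark}
The first sum in Proposition \ref{prop:rep} is $\sqrt{2H}\,G^{1/2}(f)$. The second is $\int fY\,\d\lambda$, where $Y$ is an independent, pointwise defined Gaussian process that depends on $x$ only through $a_x$. The covariance of $Y$ is $-\log(1-V)$, which is at most $(1-\beta)\log2$ by the concavity of $t^\beta$. Thus
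\[
G^H=\sqrt{2H}\,G^{1/2}+Y,
\]
and the class $\calF$ does not depend on $H$.
\end{remark}

\appendix
\section{The odd-occupancy representation of Wang}\label{sec:odd}

In \cite[Theorem 4.2]{wang}, the main theorem is obtained through a different representation, which has stable versions as well. For completeness we verify that statement too. The construction is Wang's, and only the computations are shortened.

Under $\proba_r'$, let $m$ be a Poisson point process on $E$ with random intensity $S_r\mu$, where $\esp_r'e^{-\theta S_r}=e^{-r\theta^\beta}$ for $\theta\ge0$. As in \cite{wang}, $m(A_x)$ is taken to be jointly measurable in $(m,x)$. Put
\[
\eta_r(x)=\ind_{\{m(A_x)\text{ is odd}\}}-\proba_r'(m(A_x)\text{ is odd}),\qquad
\kappa_r(x,y)=\esp_r'\big(\eta_r(x)\eta_r(y)\big),
\]
and $\eta_r(f)=\int f\eta_r\,\d\lambda$. For $\alpha\in(0,2]$, let $M_\alpha$ be a symmetric $\alpha$-stable random measure with control measure $2r^{-1}\d r\,\d\proba_r'$. By \cite[Chapter 3]{ST}, the integral $G_\alpha(f)=\int\eta_r(f)\,\d M_\alpha$ is defined as soon as
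\[
I_\alpha(f)=\int_0^\infty\esp_r'|\eta_r(f)|^\alpha\,\frac{\d r}r<\infty.
\]
It is then symmetric $\alpha$-stable and linear in $f$, with $\esp e^{{\rm i}G_\alpha(f)}=e^{-2I_\alpha(f)}$.

\begin{proposition}
We have $\GH=4\int_0^\infty\kappa_r\,\d r/r$. Moreover, $I_\alpha(f)<\infty$ for all $\alpha\in(0,2]$ and $f\in\calF_{\delta,\delta',\beta}$, and $G_2$ has the covariance \eqref{eq:cov}.
\end{proposition}

\begin{proof}
The signs $\xi_x=(-1)^{m(A_x)}$ satisfy $\xi_x\xi_y=(-1)^{m(A_x\Delta A_y)}$. With $t=2^\beta r$, we have $\esp_r'(-1)^{m(A)}=\esp_r'e^{-2S_r\mu(A)}=e^{-t\mu^\beta(A)}$. Therefore
\[
4\kappa_r(x,y)=\cov(\xi_x,\xi_y)=e^{-t\dd^\beta(x,y)}-e^{-t(a_x^\beta+a_y^\beta)}.
\]
Frullani's formula $\int_0^\infty(e^{-tb}-e^{-tc})\,\d t/t=\log(c/b)$ gives the first claim.

Let $\gamma=\min(1,\delta)$. Since $\dd^\beta(x,y)\le a_x^\beta+a_y^\beta$, and $1-e^{-b}\le b^\gamma$ for $b\ge0$,
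\[
0\le4\kappa_r(x,y)\le\min\big\{e^{-t\dd^\beta(x,y)},\ t^\gamma(2+a_x^\delta+a_y^\delta)\big\}.
\]
So \eqref{eq:class} yields $\esp_r'\eta_r(f)^2\le C'\min(r^{-\delta'},r^\gamma)$. By Jensen's inequality $\esp_r'|\eta_r(f)|^\alpha\le(\esp_r'\eta_r(f)^2)^{\alpha/2}$, and hence $I_\alpha(f)<\infty$. Finally, $G_2(f)$ has variance $4I_2(f)$. By Fubini's theorem and Lemma \ref{lem:test}, this is the right-hand side of \eqref{eq:cov} with $g=f$. Polarization completes the proof.
\end{proof}

\end{document}
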